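# Symmetric fractional polymorphisms of finite-valued CSPs: a least-norm proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kolmogorov proved that if a finite-valued constraint language admits a fractional polymorphism of arity at least two with a symmetric operation in its support, then it admits symmetric fractional polymorphisms of all arities. Such a language is therefore solved by the basic linear programming relaxation. The original proof and its later simplification by Thapper and Živný raise the arity one step at a time, analysing a graph or a Markov chain on tuples of operations at each step.

We give a short proof that reaches every arity directly. We take a fractional polymorphism whose vector of expected costs has the least Euclidean norm, and show that it remains a fractional polymorphism when its arguments are sorted. The proof uses only compactness and the uniqueness of the least-norm point of a convex set.

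## 1 Introduction

The *basic linear programming relaxation* (BLP) is a standard tool for minimizing a sum of functions of discrete variables. In the framework of *valued constraint satisfaction problems* (VCSPs), the terms of the sum come from a fixed *language* $\Gamma$, and one asks for which languages the relaxation is always exact.

Thapper and Živný [6] showed that this happens precisely when $\Gamma$ admits symmetric fractional polymorphisms of all arities. For finite-valued languages, Kolmogorov [2, Theorem 5] showed that it suffices to have one symmetric operation, of any arity $k\ge2$, in the support of one fractional polymorphism. His theorem supplies the tractable side of the dichotomy for finite-valued languages [7].

Our **contribution** is a simpler, self-contained proof of this theorem. The idea is easiest to describe for a binary symmetric fractional polymorphism $\omega$. Take an $m$-ary fractional polymorphism whose vector of expected costs has the least norm, and fix two argument positions. Use $\omega$ to combine each operation with the copy of itself in which these two arguments are exchanged. The resulting operations are symmetric in the two positions, and the norm does not increase. The least-norm vector is unique, so the expected costs have not changed at all. Thus the same vector is insensitive to every exchange of two arguments, and sorting the arguments costs nothing.

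**Related work** The proof in [2] goes from arity $m-1$ to arity $m$. It studies the sink components of a graph on mappings $D^m\to D^m$ and applies Farkas' lemma twice. The base case uses a separate theorem of [6]. The journal version [4] also works with a graph on mappings. The shortest earlier proof known to us is that of Thapper and Živný [7, Section 6]. It starts from a binary symmetric fractional polymorphism, keeps the induction and the mappings, and relies on a Markov chain theorem proved elsewhere in that paper. Our argument needs no induction on the arity, no mappings $D^m\to D^m$ as unknowns, no analysis of recurrent states, and no separate base case.

Several ingredients are borrowed. The plan of showing that an expected cost is unchanged by permuting the labels at one node comes from [2, Lemma 15]. Finishing by sorting the arguments *before* applying the operations comes from [7, Section 6]. Composing permuted copies of an operation to gain symmetry is a standard device, and our way of moving all the weight onto the desired operations follows the extremal argument in [2, Section 3.2]. The new step is the least-norm choice, which makes a single vector of costs invariant under all the required permutations.

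The proof works equally well with a cyclic operation in place of a symmetric one, and we state it in that form. We do not claim this form as new. Kozik and Ochremiak [5] showed how to pass from a cyclic operation in the support to a cyclic fractional polymorphism. Kolmogorov, Krokhin and Rolínek [3] obtained symmetric fractional polymorphisms from cyclic ones, again by induction on the arity.

## 2 Background and statement of the results

Fix a finite set $D$ of *labels*. A *finite-valued language* $\Gamma$ is a possibly infinite set of functions $f:D^n\to\mathbb Q$, where $n\ge1$ may depend on $f$. Elements of $D^n$ are called *labelings*.

**Definition 1.** *An instance of $VCSP(\Gamma)$ consists of finite sets $V$ of nodes and $T$ of terms, where each term $t$ has a function $f_t\in\Gamma$ of arity $n_t$ and nodes $v(t,1),\dots,v(t,n_t)\in V$. The task is to minimize*
$$Cost(x)=\sum_{t\in T}f_t(x_{v(t,1)},\dots,x_{v(t,n_t)})\qquad\text{over } x\in D^V .$$

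BLP *solves* $VCSP(\Gamma)$ if its optimal value is $\min_x Cost(x)$ for every instance. The relaxation is written out in Section 4.

**Fractional polymorphisms** Let $\mathcal O^m$ be the set of operations $g:D^m\to D$. We arrange $m$ labelings $x^1,\dots,x^m\in D^n$ as the columns of a matrix $X\in D^{n\times m}$, and write
$$f^m(X)=\frac1m\big(f(x^1)+\dots+f(x^m)\big).$$
Any map defined on $D^m$ is applied to such a matrix row by row. In particular, $g(X)\in D^n$ for $g\in\mathcal O^m$.

The *expected costs* of a probability distribution $\rho$ on $\mathcal O^m$ are the numbers
$$F_\rho(f,X)=\sum_{g\in\mathcal O^m}\rho(g)\,f(g(X)).$$
We call $\rho$ a *fractional polymorphism* of $\Gamma$ of arity $m$ [1], and say that $\Gamma$ *admits* $\rho$, if
$$F_\rho(f,X)\le f^m(X)\qquad\text{for all $f\in\Gamma$ of arity $n$ and all } X\in D^{n\times m}.\tag{1}$$
The uniform distribution on the $m$ projections always satisfies (1).

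**Symmetric and cyclic operations** A permutation $\sigma$ of $\{1,\dots,m\}$ acts on $\alpha=(a_1,\dots,a_m)$ by $\sigma\alpha=(a_{\sigma(1)},\dots,a_{\sigma(m)})$. Thus $\sigma X$ is the matrix $X$ with its columns permuted. An operation $g$ is *$\sigma$-invariant* if $g(\sigma\alpha)=g(\alpha)$ for all $\alpha$. It is *symmetric* if this holds for every $\sigma$, and *cyclic* if $g(a_1,\dots,a_m)=g(a_2,\dots,a_m,a_1)$ for all $a_1,\dots,a_m$. A fractional polymorphism is *symmetric* if every operation in its support is symmetric.

The connection with linear programming is the following.

**Theorem 2** ([6, 4])**.** *BLP solves $VCSP(\Gamma)$ if and only if $\Gamma$ admits a symmetric fractional polymorphism of every arity $m\ge2$.*

Only the "if" direction concerns us, and we include its proof in Section 4. Since symmetric operations are cyclic, the next statement contains the main theorem of [2].

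**Theorem 3.** *Let $\Gamma$ be a finite-valued language that admits a fractional polymorphism $\omega$ of arity $k\ge2$ with a cyclic operation in its support. Then $\Gamma$ admits a symmetric fractional polymorphism of each arity $m\ge2$. Consequently, BLP solves $VCSP(\Gamma)$.*

## 3 Proof of Theorem 3

Fix $m\ge2$. We may assume that $\Gamma$ is finite. Indeed, for each $f\in\Gamma$, the distributions on symmetric $m$-ary operations that satisfy (1) for $f$ form a closed subset of a fixed simplex. If any finitely many of these sets have a common point, then by compactness all of them do. We may also assume that every $f\in\Gamma$ is nonnegative, since adding a constant to $f$ does not affect (1).

We will work in arity $M=(k-1)m$. For a distribution $\rho$ on $\mathcal O^M$, regard $F_\rho$ as a nonnegative vector indexed by the finitely many pairs $(f,X)$, where $f\in\Gamma$ has some arity $n$ and $X\in D^{n\times M}$. The set
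$$K=\{F_\rho\mid \rho\text{ is a fractional polymorphism of $\Gamma$ of arity } M\}$$
is the linear image of a nonempty polytope. It is therefore compact and convex, and has a **unique** point $F$ of least Euclidean norm. We call a fractional polymorphism $\rho$ of arity $M$ *optimal* if $F_\rho=F$.

### 3.1 Proof overview

Everything follows from one property of $F$, which is proved in Section 3.2.

**Theorem 4.** *Let $\sigma$ be a permutation of $\{1,\dots,M\}$ with $\sigma^k=\mathrm{id}$. If $Y$ is obtained from $X$ by applying $\sigma$ to a single row, then $F(f,Y)=F(f,X)$.*

Let us deduce Theorem 3. Fix a total order on $D$. For $\alpha\in D^m$, let $d(\alpha)\in D^M$ be $\alpha$ with each entry repeated $k-1$ times, and let $p(\alpha)$ be $d(\alpha)$ sorted in nondecreasing order. We claim that
$$F(f,p(X))=F(f,d(X))\qquad\text{for all $f\in\Gamma$ of arity $n$ and all }X\in D^{n\times m}.\tag{2}$$

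We can pass from $d(X)$ to $p(X)$ by repeatedly swapping two unequal entries within a row. At every stage, each label present in a row occurs there at least $k-1$ times. Suppose that a swap exchanges label $a$ in position $i$ with label $b\ne a$ in position $j$. Choose distinct positions $j_1,\dots,j_{k-1}$ holding $b$ in this row, with $j_{k-1}=j$, and let $\sigma$ be the $k$-cycle
$$i\mapsto j_1\mapsto\dots\mapsto j_{k-1}\mapsto i .$$
Applying $\sigma$ to the row turns the entries $(a,b,\dots,b)$ in these positions into $(b,\dots,b,a)$, which is exactly the swap. By Theorem 4 the value of $F$ does not change, and (2) follows. (For $k=2$, no entries are repeated and $\sigma$ is just the transposition of $i$ and $j$.)

Now draw $g$ from an optimal $\rho$ and consider the $m$-ary operation $g\circ p$. It is symmetric, because $p(\alpha)$ does not depend on the order of the entries of $\alpha$. By (2) and (1),
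$$\sum_{g}\rho(g)\,f\big(g(p(X))\big)\;=\;F(f,p(X))\;=\;F(f,d(X))\;\le\; f^M(d(X))\;=\;f^m(X).$$
So the distribution of $g\circ p$ is a symmetric fractional polymorphism of $\Gamma$ of arity $m$, as required.

### 3.2 Proof of Theorem 4

Given a distribution $\rho$ on $\mathcal O^M$, draw $s\sim\omega$ and $g\sim\rho$ independently, and let $\rho'$ be the distribution of the operation
$$h(\alpha)=s\big(g(\alpha),\,g(\sigma\alpha),\,\dots,\,g(\sigma^{k-1}\alpha)\big),\qquad\alpha\in D^M.\tag{3}$$

**Lemma 5.** *If $\rho$ is optimal, then so is $\rho'$.*

*Proof.* Apply inequality (1) for $\omega$ to the $k$ labelings $g(X),g(\sigma X),\dots,g(\sigma^{k-1}X)$, and average over $g\sim\rho$. This gives
$$0\;\le\; F_{\rho'}(f,X)\;\le\;\frac1k\sum_{j=0}^{k-1}F(f,\sigma^jX).\tag{4}$$
Each summand is at most $f^M(\sigma^jX)=f^M(X)$, so $\rho'$ is a fractional polymorphism and $F_{\rho'}\in K$.

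For each $j$, the vector $(f,X)\mapsto F(f,\sigma^jX)$ is obtained from $F$ by permuting coordinates, and so has norm $\|F\|$. Hence (4) and the triangle inequality give $\|F_{\rho'}\|\le\|F\|$. By uniqueness of the least-norm point, $F_{\rho'}=F$. $\square$

**Lemma 6.** *Some optimal $\rho$ is supported on $\sigma$-invariant operations.*

*Proof.* Let $q(\rho)$ be the probability that $g\sim\rho$ is not $\sigma$-invariant. The optimal distributions form a nonempty compact set, so we can choose an optimal $\rho$ that minimizes $q$. Let $\varepsilon>0$ be the probability that $s\sim\omega$ is cyclic.

Since $\sigma^k=\mathrm{id}$, replacing $\alpha$ by $\sigma\alpha$ in (3) shifts the arguments of $s$ cyclically. Thus $h$ is $\sigma$-invariant whenever $s$ is cyclic. It is also $\sigma$-invariant whenever $g$ is, since then the arguments of $s$ are all equal. Using Lemma 5 and the independence of $s$ and $g$, we get
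$$q(\rho)\le q(\rho')\le(1-\varepsilon)\,q(\rho).$$
Therefore $q(\rho)=0$. $\square$

Take $\rho$ from Lemma 6. Operations act row by row, so $g(Y)=g(X)$ for every $g$ in the support of $\rho$. Hence
$$F(f,Y)=F_\rho(f,Y)=F_\rho(f,X)=F(f,X).$$
This proves Theorem 4. Observe that $\rho$ may depend on $\sigma$, whereas $F$ does not.

**Remark 1** The finiteness of the costs is what lets us define $F$ on *all* matrices. If infinite costs were allowed, swapping two entries in a row could create an infeasible column, and the passage from $d(X)$ to $p(X)$ would break down. The theorem is in fact false in that setting [4].

## 4 Rounding the relaxation

For completeness, we give the argument of [6, 4] for the "if" direction of Theorem 2, which yields the last sentence of Theorem 3.

The variables of BLP are probability distributions $\mu_t$ on $D^{n_t}$ for $t\in T$ and $\nu_v$ on $D$ for $v\in V$. The constraints say that the $i$-th marginal of $\mu_t$ is $\nu_{v(t,i)}$, and the objective to be minimized is
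$$\sum_{t\in T}\sum_{x\in D^{n_t}}\mu_t(x)f_t(x).$$
Every labeling in $D^V$ gives a feasible solution consisting of point masses, so the optimal value is at most $\min_x Cost(x)$.

For the reverse inequality, take a rational optimal solution, and let $m\ge2$ be a common denominator of its entries. For each node $v$, choose $\alpha_v\in D^m$ in which each label $a$ occurs $m\nu_v(a)$ times. For each term $t$, choose $X_t\in D^{n_t\times m}$ in which each column $x$ occurs $m\mu_t(x)$ times. By the marginal constraints, row $i$ of $X_t$ is a rearrangement of $\alpha_{v(t,i)}$.

Let $\rho$ be a symmetric fractional polymorphism of arity $m$. For $g$ in its support, define $x^g\in D^V$ by $x^g_v=g(\alpha_v)$. Since $g$ is symmetric, term $t$ takes the value $f_t(g(X_t))$ at $x^g$. Therefore
$$\min_x Cost(x)\;\le\;\sum_g\rho(g)\,Cost(x^g)\;=\;\sum_{t\in T}F_\rho(f_t,X_t)\;\le\;\sum_{t\in T}f_t^m(X_t),$$
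and the right-hand side is the optimal value of BLP. $\square$
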